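\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Amf}{\mathfrak{A}}
\newcommand{\Bmf}{\mathfrak{B}}
\newcommand{\Cmf}{\mathfrak{C}}
\newcommand{\Gmf}{\mathfrak{G}}
\newcommand{\Mmf}{\mathfrak{M}}
\newcommand{\Nmf}{\mathfrak{N}}
\newcommand{\Umf}{\mathfrak{U}}
\newcommand{\Kmc}{\mathcal{K}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\ALCI}{\ensuremath{\mathcal{ALCI}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\finofex}{\hfill$\blacktriangle$}

\title{A Short Proof of the Characterization of\\
Logical Separability under Ontologies}
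\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given positive and negative data examples and an ontology, when is there a
formula that tells the examples apart and uses only the symbols of the data
and the ontology? Jung, Lutz, Pulcini, and Wolter answered this question for
the description logic \ALCI{} and for the guarded fragment, in terms of
homomorphisms and complete types. We give one short proof of their
characterization for both logics. It names the elements of a finite model one
at a time, each by its distance to a marker attached far away. The argument
needs no tree decompositions, pumping, guarded embeddings, or bounded
bisimulations, and it leads to a simpler form of the criterion.
\end{abstract}

\section{Introduction}

Concept learning, query by example, and the generation of referring
expressions share a basic task: some data items are marked as positive, others
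as negative, and one looks for a formula that accounts for the marking. Jung,
Lutz, Pulcini, and Wolter~\cite{JLPW} study this task for a knowledge base
(KB) that consists of incomplete data and an ontology. A formula \emph{weakly
separates} the examples if the KB entails it for every positive example and for
no negative one. It matters whether the formula may use \emph{helper symbols},
which do not occur in the KB.

\begin{example}[{\cite[Example~21]{JLPW}}]\label{ex:loop}
Take the data $\{R(a,a),R(b,c),R(c,b)\}$, with $a$ positive and $b$ negative.
Under the ontology $\{\top\sqsubseteq\exists R.\top\sqcap\exists R^-.\top\}$,
the concept $X\rightarrow\exists R.X$ separates the examples. The helper symbol
$X$ is indispensable, since all elements of all models satisfy the same
concepts over $R$. Under the empty ontology, $X$ can be replaced by
$\exists R.\forall R.\bot$.\finofex
\end{example}

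With helper symbols, separability in the description logic \ALCI{} and in the
guarded fragment GF is characterized by a homomorphism test. The reason is
simple: one takes a finite model that passes the test and gives each element a
fresh name. The hard part of the model theory in~\cite{JLPW} is the
characterization of separability \emph{without} helper symbols (Theorem~24 for
\ALCI{} and Theorem~37 for GF). It says that the test has to be corrected only
at \emph{complete} types, which, like the single type under the first ontology
above, determine everything that a formula can see around an element. To prove
it, one has to build names from the symbols of the KB.

In this article we prove both theorems, at full strength, by a single argument
with three steps.
\begin{itemize}
\item[\textsf{(A)}] A \emph{defect} is a place in a model where a possible type
of neighbour is missing. At an element of incomplete type, the distance to the
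nearest defect can be finite and as large as we like. In a finite model, finite
distances are bounded. This gives a \emph{marker}: a formula that is consistent
with the type and false throughout the model.
\item[\textsf{(B)}] We attach a model of the marker to an element $c$ by a long
bridge, which leaves any prescribed finite set of formulas and queries
undisturbed. Now $c$ is closer to the marker than every other old element, and
this is a name for $c$.
\item[\textsf{(C)}] We name the elements around the negative example in
breadth-first order. New elements always lie farther out, so the process stops.
\end{itemize}
Every model in steps \textsf{(B)} and \textsf{(C)} is finite. Each marker only
has to be new for the model built so far, so different markers never have to be
coordinated.

\paragraph{Structure of the Paper.} Section~\ref{sec:related} compares the
argument with earlier work, and Section~\ref{sec:prelim} fixes notation and
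states the results that we import. Section~\ref{sec:main} contains the
characterization and its proof. Section~\ref{sec:discussion} concludes.

\section{Related Work}\label{sec:related}

Separability with helper symbols under \ALCI-ontologies was characterized by
Funk et al.~\cite{FJLPW}. The case without helper symbols is due to Jung et
al.~\cite{KR20,JLPW}, and we know of no proof other than theirs. They unfold a
model to a fixed depth and attach markers to all leaves at once. The markers
come from pumped sequences of types and have radii chosen so as not to
interfere with one another. For GF, the construction is carried out a second
time in \cite[Appendix~B]{JLPW}. There the resulting model may have infinite
degree, and the proof passes through strict paths, guarded tree decompositions,
bounded guarded bisimulations, and a new notion of guarded embedding.

Several of our ideas come from that proof. These are the plan of telling
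elements apart by their distances to markers, the use of missing types and of
models in which no type is missing, and chains of copies of a model, called
partial unfoldings there. The routine equivalence of Points~1 to~4 in
Theorem~\ref{thm:main} and the reduction behind Corollary~\ref{cor:proj} are
also theirs. Gluing models along tuples of equal type is a standard device for
guarded logics~\cite{ABN,Graedel}. Our contribution is the one-element naming
step with its uniform marker (Lemma~\ref{lem:name}), its iteration
(Lemma~\ref{lem:all}), and Point~6 of Theorem~\ref{thm:main}.

Apart from textbook facts, we import one result, the finite controllability of
GF~\cite{BGO}. The original proof uses it in the same place, to obtain the
finite model from which the construction starts. Some form of it is needed:
together with the finite model property, Corollary~\ref{cor:proj} implies
finite controllability for rooted queries \cite[Theorem~42]{JLPW}. For the
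finite model property alone, Fiuk~\cite{Fiuk} has recently given a simple
probabilistic proof.

\section{Preliminaries}\label{sec:prelim}

We use the setting of~\cite{JLPW}. Formulas are relational and contain no
constants. Distinct constants may denote the same element. A KB
$\Kmc=(\Omc,\Dmc)$ consists of a finite set $\Omc$ of sentences and a finite
set $\Dmc$ of ground atoms; $\Sigma$ is the set of its relation symbols. A
\emph{labeled KB} $(\Kmc,P,N)$ adds non-empty sets $P,N$ of $n$-tuples of
constants from $\Dmc$. A formula $\varphi$ \emph{separates} it if
$\Kmc\models\varphi(\vec a)$ for all $\vec a\in P$ and
$\Kmc\not\models\varphi(\vec b)$ for all $\vec b\in N$. Separability is
\emph{non-projective} if $\varphi$ must be over $\Sigma$, and \emph{projective}
otherwise. Since separators can be conjoined, it suffices to treat
$N=\{\vec b\}$.

\paragraph{Logics.} GF is built from atoms and equalities by Boolean
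connectives and quantification $\exists\vec y\,(\alpha\wedge\varphi)$, where
the \emph{guard} $\alpha$ is an atom or equality containing $\vec y$ and all
free variables of $\varphi$. Its fragment openGF forbids closed subformulas and
equality guards. \ALCI-concepts are built from concept names and $\bot$ by
$\neg$, $\sqcap$, and $\exists R$, where the \emph{role} $R$ is a binary symbol
or its inverse. They are read as GF-formulas with one free variable, and
\ALCI-ontologies consist of concept inclusions.

Throughout, $\Lmc$ is \ALCI{} or GF and $\Kmc$ is an $\Lmc$-KB. For \ALCI, we
have $n=1$ and all arities are at most two. Unless stated otherwise, formulas
are $\Lmc$-formulas over $\Sigma$ and structures interpret no other relation
symbols. A \emph{local} formula is an openGF-formula if $\Lmc=\mathrm{GF}$, and
any concept if $\Lmc=\ALCI$.

Distinct elements are \emph{neighbours} if they occur together in an atom.
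Distance, reachability, and components refer to this relation. For local
$\varphi(x)$, there is a local formula $\Diamond^k\varphi$ saying that some
element at distance at most $k$ satisfies $\varphi$. We write $\Dmc_{\vec a}$
for the union of the components of $\Dmc$ that meet $\vec a$, and
$\Dmc_{\vec a},\vec a\rightarrow\Amf,\vec d$ if some homomorphism from
$\Dmc_{\vec a}$ to $\Amf$ maps $\vec a$ to $\vec d$. For the empty tuple this is
always true. Otherwise it is expressed by a conjunctive query
$q_{\vec a}(\vec d)$ that is \emph{rooted}: all its variables are reachable
from answer variables. A UCQ is a finite union of conjunctive queries. We use
two immediate facts.
\begin{itemize}
\item \emph{Locality.} For each local formula or rooted UCQ there is an $r$
such that its truth at a tuple depends only on the substructure induced by the
elements within distance $r$ of the tuple.
\item \emph{Reinterpretation.} If $\Amf$ is a model of $\Kmc$ and $h$ is a
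homomorphism from $\Dmc_{\vec a}$ to $\Amf$, then $\Amf$ remains a model of
$\Kmc$ when each constant $c$ of $\Dmc_{\vec a}$ is reinterpreted as $h(c)$.
\end{itemize}

\paragraph{Bisimulations.} A set or tuple is \emph{guarded} if its elements all
coincide or all occur in one atom. Let $Z$ be a set of partial isomorphisms
between guarded sets of $\Bmf$ and of $\Amf$. A partial isomorphism $p$ has the
\emph{forth} property if every guarded set of $\Bmf$ is the domain of some
$p'\in Z$ that agrees with $p$ where both are defined. The \emph{back} property
is the same for the inverse maps. We write $\Bmf,\vec a\sim\Amf,\vec b$ if
$\vec a\mapsto\vec b$ is a partial isomorphism and, for some $Z$, this map and
all members of $Z$ have both properties. We write $\approx$ for the
\emph{connected} variant, which demands them only for guarded sets that meet
the domain, respectively the range, of $p$. For \ALCI, both $\sim$ and
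$\approx$ denote ordinary bisimilarity with respect to all roles.

\begin{lemma}[\cite{ABN,GO,HLPW}]\label{lem:bisim}
The relation $\sim$ preserves all formulas, and $\approx$ preserves all local
formulas. Tuples in $\omega$-saturated structures that satisfy the same local
formulas are related by $\approx$.
\end{lemma}

For the last claim, recall that one takes for $Z$ the maps that preserve local
formulas. Each finite part of the local theory of an overlapping atom is
asserted by a single local formula, so saturation supplies a matching atom.

\begin{theorem}[{\cite[Theorem~1.2]{BGO}}]\label{thm:fc}
If a GF-sentence has a model in which a given Boolean UCQ is false, then it has
a finite such model. In particular, GF has the finite model property.
\end{theorem}

Consequently, if $\psi(\vec b)\wedge\neg q(\vec b)$ holds in a model of $\Kmc$,
with $\psi$ in GF and $q$ a UCQ, then it holds in a finite model of $\Kmc$. To
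see this, view the constants of $\Dmc$ as variables $\vec x$, take a fresh
symbol $S$, and apply the theorem to
$\bigwedge\Omc\wedge\exists\vec x\,(S(\vec x)\wedge\bigwedge\Dmc\wedge\psi(\vec b))$
and $\exists\vec x\,(S(\vec x)\wedge q(\vec b))$.

\paragraph{Types.} For \ALCI, let $\cl(\Kmc)$ contain the concepts occurring in
$\Kmc$ and $\exists R.\top$ for each role $R$. For GF, let it contain the
sentences of $\Omc$, the formula $x=y$, and the following formulas for each
$R\in\Sigma$, with $\vec x$ a tuple of distinct variables:\footnote{In
\cite{JLPW} these are listed only for arity at least two. This makes a
difference only if some unary symbol of $\Sigma$ does not occur in $\Omc$. Then
no connected type is complete under either convention, by the argument in
Corollary~\ref{cor:proj}, so Point~5 of Theorem~\ref{thm:main} is unaffected.}
the atom $R(\vec x)$; the formula $\exists\vec y\,R(\vec x)$ whenever
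$\vec y\subseteq\vec x$ leaves at least two variables free; and
$\exists\vec y\,(R(\vec x)\wedge x_i\neq x_j)$ for $i\neq j$, where $\vec y$ is
$\vec x$ without $x_i$. In both cases, close $\cl(\Kmc)$ under subformulas and
single negation. For \ALCI, subformula means subconcept.

The \emph{type} $\tp(\Amf,\vec c)$ records the truth value of each formula of
$\cl(\Kmc)$ under each assignment of entries of $\vec c$ to its free variables.
We identify it with a formula. In GF, it determines the atoms and equalities on
$\vec c$, whether $\vec c$ is guarded, and the truth values of the sentences in
$\cl(\Kmc)$. A type is \emph{realizable in $\Kmc,\vec a$} if it equals
$\tp(\Bmf,\vec a^{\Bmf})$ for some model $\Bmf$ of $\Kmc$.

\begin{definition}
The type of a single element is \emph{connected} if it contains some
$\exists R.\top$ (for \ALCI) or says that the element has a neighbour (for GF).
It is \emph{complete} if any two elements that realize it in models of $\Kmc$
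satisfy the same local formulas.
\end{definition}

\section{Weak Separability of Labeled \ALCI- and GF-KBs}\label{sec:main}

For $J\subseteq\{1,\dots,n\}$, let $\vec a_J$ be the subtuple of $\vec a$ with
indices in $J$.

\begin{theorem}\label{thm:main}
Let $\Lmc\in\{\ALCI,\mathrm{GF}\}$ and let $(\Kmc,P,\{\vec b\})$ be a labeled
$\Lmc$-KB with $\Kmc=(\Omc,\Dmc)$. The following are equivalent:
\begin{enumerate}
\item $(\Kmc,P,\{\vec b\})$ is non-projectively $\Lmc$-separable;
\item $(\Kmc,P,\{\vec b\})$ is separated by a local formula over $\Sigma$;
\item $\Kmc$ has a finite model $\Amf$ such that
$\Bmf,\vec a^{\Bmf}\not\sim\Amf,\vec b^{\Amf}$ for all models $\Bmf$ of $\Kmc$
and all $\vec a\in P$;
\item Point~3 holds with $\approx$ in place of $\sim$;
\item $\Kmc$ has a model $\Amf$ such that, for all $\vec a\in P$:
\begin{enumerate}
\item $\Dmc_{\vec a},\vec a\not\rightarrow\Amf,\vec b^{\Amf}$, and
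\item if the set $I$ of those $i$ for which $\tp(\Amf,b_i^{\Amf})$ is connected
and complete is non-empty, then
\textup{(i)}~$J=\{1,\dots,n\}\setminus I\neq\emptyset$ and
$\Dmc_{\vec a_J},\vec a_J\not\rightarrow\Amf,\vec b_J^{\Amf}$, or
\textup{(ii)}~$\tp(\Amf,\vec b^{\Amf})$ is not realizable in $\Kmc,\vec a$;
\end{enumerate}
\item $\Kmc$ has a model $\Amf$ such that no $\vec a\in P$ satisfies both
\[
\tp(\Amf,\vec b^{\Amf})\text{ is realizable in }\Kmc,\vec a
\qquad\text{and}\qquad
\Dmc_{\vec a_F},\vec a_F\rightarrow\Amf,\vec b_F^{\Amf},
\]
where $F$ is the set of those $i$ for which $\tp(\Amf,b_i^{\Amf})$ is
incomplete.
\end{enumerate}
In Points~5 and~6, $\Amf$ can be required to be finite.
\end{theorem}

For GF, Points~1 to~5 are \cite[Theorem~37]{JLPW}. For \ALCI, Point~2 repeats
Point~1, Point~4 repeats Point~3, and case (i) cannot occur, so we obtain
\cite[Theorem~24]{JLPW}. Point~6 says that a separator can test the type of the
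whole example, and can test homomorphisms at the incomplete coordinates. In
Example~\ref{ex:loop}, the first ontology gives $F=\emptyset$ and a type that
is realizable at $a$, so Point~6 fails. The empty ontology gives $F=\{1\}$, and
the data itself is a model that witnesses Point~6.

For the lemmas below, fix a model $\Amf_0$ of $\Kmc$. A structure is
\emph{admissible} if it satisfies $\Omc$ and, for GF, agrees with $\Amf_0$ on
all sentences in $\cl(\Kmc)$. Admissible structures need not interpret
constants. On admissible structures every type is equivalent to a local
formula: replace closed subformulas by their truth values and eliminate
equality guards by substitution.

\subsection{Gluing Models}

The union of structures is the union of their domains and of their relations.
Two structures \emph{agree} on a formula if it has the same truth value in both
under all assignments of common elements. For a sentence, this means that it
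has the same truth value in both.

\begin{lemma}\label{lem:glue}
Let $\Gamma$ be a set of formulas closed under subformulas, and let $\Umf$ be a
union of structures that pairwise agree on $\Gamma$. Then each of them agrees
with $\Umf$ on $\Gamma$. In particular, a union of admissible structures that
pairwise agree on types is admissible and preserves all their types.
\end{lemma}

\begin{proof}
We use induction on formulas. An atom holds in $\Umf$ iff it holds in some
member, so atoms are covered by agreement. Equalities and Boolean connectives
are clear. If $\exists\vec y\,(\alpha\wedge\varphi)$ holds at $\vec c$ in a
member, then it holds in $\Umf$ by induction. Conversely, suppose that it holds
at $\vec c$ in $\Umf$. The witnessing instance of $\alpha$ holds in some member
$\Mmf$, which therefore contains $\vec c$ and the witnesses. By induction the
formula holds at $\vec c$ in $\Mmf$, and by agreement it holds in every member
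that contains $\vec c$. For the second claim take $\Gamma=\cl(\Kmc)$.
\end{proof}

Thus, adding a disjoint copy of $\Amf_0$ turns any admissible structure into a
model of $\Kmc$ without changing types or local formulas.

Say that $\Umf$ \emph{extends $\Cmf$ at $c$} if $\Umf$ is the union of $\Cmf$
and a structure that has only the element $c$ in common with $\Cmf$. Then
distances within $\Cmf$ are unchanged, and every path that leaves $\Cmf$ passes
through $c$.

\begin{lemma}[Bridge]\label{lem:bridge}
Let $c$ and $g$ have the same connected type in admissible structures $\Cmf$
and $\Gmf$, and let $\Delta$ be a finite set of local formulas and rooted UCQs.
There is an admissible $\Umf$ that extends $\Cmf$ at $c$ and contains a copy of
$\Gmf$ disjoint from $\Cmf$, such that $g$ is reachable from $c$ and $\Umf$
agrees with both $\Cmf$ and $\Gmf$ on types and on $\Delta$. If $\Cmf$ and
$\Gmf$ are finite, then so is $\Umf$.
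\end{lemma}

\begin{proof}
We may assume that $c$ has a neighbour $c'$. For GF this is what connected
means. For \ALCI, $c$ might only carry a loop $R(c,c)$. In that case, add a
\emph{twin} $c'$ with the same concept names and loops as $c$, and the edge
$R(c,c')$. Collapsing $c'$ onto $c$ is a bisimulation and a homomorphism, so no
concept or query changes on $\Cmf$. Likewise, $g$ has a neighbour.

Let $r$ be a locality radius for all of $\Delta$, and let $k>r$ be even. Take
disjoint copies $\Cmf=\Cmf_0,\Cmf_1,\dots,\Cmf_k$. Join $\Cmf_{i-1}$ to
$\Cmf_i$ by identifying their copies of $c$ if $i$ is odd, and their copies of
$c'$ if $i$ is even. Call the resulting chain $\Cmf^+$, and let $c^*$ be the
copy of $c$ in $\Cmf_k$. It has distance $k$ from $\Cmf$. By
Lemma~\ref{lem:glue}, $\Cmf^+$ agrees with each copy on all formulas. It also
agrees with $\Cmf$ on all UCQs, since folding the chain onto $\Cmf$ is a
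homomorphism that fixes $\Cmf$.

Build $\Gmf^+$ and $g^*$ in the same way, disjoint from $\Cmf^+$, and obtain
$\Umf$ from the two chains by identifying $c^*$ with $g^*$. These elements have
the same type, so $\Umf$ is admissible and preserves types by
Lemma~\ref{lem:glue}. Within distance $r$ of $\Cmf$ it coincides with
$\Cmf^+$, and within distance $r$ of $\Gmf$ with $\Gmf^+$. By locality it
agrees with $\Cmf$ and $\Gmf$ on $\Delta$.
\end{proof}

\subsection{Complete Types}

\begin{definition}
Let $\Mmf$ be admissible. For GF, a non-empty tuple $\vec c$ of distinct
elements of $\Mmf$ is \emph{defective} if some admissible $\Nmf$ has a guarded
tuple $\vec c\,'\vec d\,'$ of distinct elements such that $\vec c\,'$ has the
type of $\vec c$, but no tuple $\vec c\,\vec d$ in $\Mmf$ has the type of
$\vec c\,'\vec d\,'$.

For \ALCI, an element $c$ is \emph{defective} if some admissible $\Nmf$ has an
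edge $R(c',d')$, with $R$ a role, such that $c'$ has the type of $c$, but no
$R$-successor of $c$ has the type of $d'$.

A \emph{defect} is a defective element or an entry of a defective tuple. An
element or tuple is \emph{clean} if no defect is reachable from it.
\end{definition}

A defective tuple is guarded, because $\vec c\,'$ is. The definition thus
involves only finitely many types and quantifies only over overlapping guarded
tuples. Hence there is a local formula $\delta(x)$ that defines the defects in
every admissible structure.

\begin{lemma}\label{lem:defect}
The following hold in admissible structures.
\begin{enumerate}
\item Every admissible structure has an admissible extension that preserves its
types and has no defects.
\item Clean tuples of the same type are related by $\approx$.
\item A type of a single element is incomplete iff it is realized by an element
that is not clean. Incomplete types are connected.
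\item Every element reachable from an element of incomplete type has incomplete
type.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For every defective $\vec c$ and everything that it is missing, add a fresh
copy of a witness $\Nmf$, identifying $\vec c\,'$ with $\vec c$. Different
copies meet only inside the old structure, so all parts agree on types. By
Lemma~\ref{lem:glue} the union is admissible and preserves types, and no old
tuple is defective in it. Repeat this $\omega$ times and apply
Lemma~\ref{lem:glue} to the union of the stages.

2. For GF, let $Z$ consist of the type-preserving maps between clean guarded
sets, and let $p$ be any type-preserving map between clean tuples. Let
$\vec e\,\vec f$ enumerate a guarded set, where $\vec e$ is non-empty and lists
the elements in the domain of $p$. The tuple $p(\vec e)$ has the type of
$\vec e$ and is not defective. So it extends to a tuple $p(\vec e)\vec f\,'$
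with the type of $\vec e\,\vec f$. Both tuples are guarded and clean, so the
map between them is in $Z$. This is the forth property, and back is symmetric.
For \ALCI, the same argument with edges shows that having the same type is a
bisimulation on clean elements.

3. If all realizations of a type are clean, then it is complete by Point~2 and
Lemma~\ref{lem:bisim}. If a realization $c$ is within distance $k$ of a defect,
then $\Diamond^k\delta$ is true at $c$, but false at $c$ in the extension from
Point~1. So the type is incomplete. Finally, an element whose type is not
connected has no neighbours, and it is not defective since a witness would make
the type connected. Hence it is clean.

4. Let $d$ be reachable from $c$, where $c$ has incomplete type. By Point~3,
this type is connected and is realized by some $g$ that is not clean. Bridge
$c$ to $g$ with $\Delta=\{\delta\}$. In the result, $d$ has its old type and
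reaches a defect, so Point~3 applies.
\end{proof}

\subsection{Naming Elements}

\begin{lemma}\label{lem:name}
Let $\Cmf$ be finite and admissible, let $c$ have incomplete type in $\Cmf$,
and let $\Delta$ be a finite set of local formulas and rooted UCQs. There are a
finite admissible $\Umf$ that extends $\Cmf$ at $c$ and agrees with $\Cmf$ on
types and on $\Delta$, and a local formula that is true in $\Umf$ at $c$ and at
no other element of $\Cmf$.
\end{lemma}

\begin{proof}
Let $t$ be the type of $c$ and $m$ the number of elements of $\Cmf$. By
Lemma~\ref{lem:defect}, $t$ is connected, it is realized by an element that is
not clean, and it is also realized in a structure without defects. Bridge these
two realizations, preserving $\delta$ and $\Diamond^m\delta$. The second one
now reaches a defect, but none within distance $m$. For some $k$ it therefore
satisfies the \emph{marker}
\[
\mu\;=\;\Diamond^k\delta\wedge\neg\Diamond^m\delta .
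\]
By the finite model property, $t\wedge\mu$ holds at an element $g$ of a finite
admissible structure $\Gmf$. On the other hand, $\mu$ is false throughout
$\Cmf$, where all finite distances are less than $m$.

Let $\Umf$ be a bridge from $\Cmf,c$ to $\Gmf,g$ that preserves
$\Delta\cup\{\mu\}$. In $\Umf$, the marker holds at $g$ and nowhere in $\Cmf$.
Let $j$ be the distance from $c$ to the nearest element that satisfies $\mu$.
A path to such an element from any other element of $\Cmf$ passes through $c$,
so its length exceeds $j$. Thus $\Diamond^j\mu$ is the required formula.
\end{proof}

\begin{lemma}\label{lem:all}
Let $\Amf$ be finite and admissible, $\vec d$ a tuple in $\Amf$, $q$ a rooted
UCQ, and $\ell\geq0$. There is a finite admissible extension $\Cmf$ of $\Amf$
that agrees with $\Amf$ on types and on $q$, and in which any two distinct
elements of incomplete type within distance $\ell$ of $\vec d$ are
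distinguished by a local formula.
\end{lemma}

\begin{proof}
Start with $\Amf$ and proceed in rounds $i=0,\dots,\ell$. In round $i$, apply
Lemma~\ref{lem:name} in turn to each element of incomplete type at distance
exactly $i$ from $\vec d$. Each time, let $\Delta$ consist of $q$ and all
formulas produced so far.

An extension at an element of distance $i$ changes no old distance or type, and
it creates only elements at distance greater than $i$. So every round is
finite, and in the end every element of incomplete type within distance $\ell$
has been treated. Of two such elements, the one treated later was distinguished
from the other by its formula. All subsequent steps preserved that formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with Points~1 to~4, where the arguments are standard.

\smallskip
``2.\ $\Rightarrow$ 1.'' is trivial.

\smallskip
``1.\ $\Rightarrow$ 3.'' By Theorem~\ref{thm:fc}, a separator fails at $\vec b$
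in some finite model of $\Kmc$. By Lemma~\ref{lem:bisim}, this model is as
required.

\smallskip
``3.\ $\Rightarrow$ 4.'' Only GF needs an argument, and we keep the same
$\Amf$. Suppose that $Z$ witnesses
$\Bmf,\vec a^{\Bmf}\approx\Amf,\vec b^{\Amf}$. Let $\Bmf'$ be the disjoint
union of $\Amf$ and the components of $\Bmf$ that meet $\vec a^{\Bmf}$.
Interpret the constants of $\Dmc_{\vec a}$ as in $\Bmf$ and the others as in
$\Amf$. Applying the forth property along paths shows that every guarded set in
these components is the domain of a map in $Z$. These maps, together with the
identity maps on the guarded sets of $\Amf$, witness
$\Bmf',\vec a^{\Bmf'}\sim\Amf,\vec b^{\Amf}$. The structure $\Bmf'$ satisfies
$\Dmc$ by construction and $\Omc$ by Lemma~\ref{lem:bisim}. This contradicts
Point~3.

\smallskip
``4.\ $\Rightarrow$ 2.'' Let $\Gamma$ be the set of local formulas true at
$\vec b^{\Amf}$, and let $\vec a\in P$. If $\Kmc\cup\Gamma(\vec a)$ had a
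model, it would have an $\omega$-saturated one. Since the finite structure
$\Amf$ is $\omega$-saturated too, Lemma~\ref{lem:bisim} would contradict
Point~4. By compactness, $\Kmc\models\neg\gamma_{\vec a}(\vec a)$ for some
$\gamma_{\vec a}\in\Gamma$. Then $\bigvee_{\vec a\in P}\neg\gamma_{\vec a}$
separates.

\medskip
In the remaining implications, $\Amf$ is the model at hand, admissibility
refers to $\Amf_0=\Amf$, and $\Phi=\tp(\Amf,\vec b^{\Amf})$. Every model of
$\Kmc$ that realizes $\Phi$ is admissible.

\smallskip
``5.\ $\Leftrightarrow$ 6.'' We show that the two conditions coincide for each
$\Amf$ and each $\vec a\in P$. If $\Phi$ is not realizable in $\Kmc,\vec a$,
then both hold; here (a) follows by reinterpretation. So let $\Phi$ be realized
at $\vec a$ in a model $\Bmf$. Then (a) and (b) together say exactly that
$\Dmc_{\vec a_J},\vec a_J\not\rightarrow\Amf,\vec b_J^{\Amf}$, where
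$J=\{1,\dots,n\}\setminus I$. As $F\subseteq J$, it remains to extend a
homomorphism for $\vec a_F$ to one for $\vec a_J$.

For $j\in J\setminus F$, the type of $a_j^{\Bmf}$ is not connected. Hence
$\Bmf$ interprets the whole component of $a_j$ in $\Dmc$ by this one element.
If $a_i$ lies in the component, then $b_i^{\Amf}=b_j^{\Amf}$ and so $i\notin F$.
We can therefore send the component to $b_j^{\Amf}$. This preserves its atoms,
because $b_j^{\Amf}$ has the type of $a_j^{\Bmf}$.

\smallskip
``4.\ $\Rightarrow$ 6.'' We keep the finite model $\Amf$, which also proves the
last sentence of the theorem. Suppose that $\Phi$ is realized at $\vec a\in P$
in a model $\Bmf$, and that $h$ witnesses
$\Dmc_{\vec a_F},\vec a_F\rightarrow\Amf,\vec b_F^{\Amf}$. Put
$E=\{1,\dots,n\}\setminus F$. By Lemma~\ref{lem:defect}(4), no entry of
$\vec a_E$ reaches an entry of $\vec a_F$ in $\Bmf$, and hence none does in
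$\Dmc$. The same is true of $\vec b_E$ and $\vec b_F$ in $\Amf$.

Let $\Bmf'$ be the disjoint union of $\Bmf$ and $\Amf$. Interpret the constants
of $\Dmc_{\vec a_F}$ by $h$ and the others as in $\Bmf$. By
Lemma~\ref{lem:glue}, $\Bmf'$ is a model of $\Kmc$. The tuples
$\vec a_E^{\Bmf}$ and $\vec b_E^{\Amf}$ have the same type and are clean by
Lemma~\ref{lem:defect}(3), so Lemma~\ref{lem:defect}(2) relates them by
$\approx$. The tuples $\vec a_F^{\Bmf'}$ and $\vec b_F^{\Amf}$ are related by
the identity on $\Amf$. On either side, no guarded set meets both the $E$-part
and the $F$-part. The union of the two bisimulations therefore witnesses
$\Bmf',\vec a^{\Bmf'}\approx\Amf,\vec b^{\Amf}$, contrary to Point~4.

\smallskip
``6.\ $\Rightarrow$ 3.'' Let $P'$ be the set of those $\vec a\in P$ for which
$\Phi$ is realizable in $\Kmc,\vec a$. By Point~6, the rooted UCQ
$q=\bigvee_{\vec a\in P'}q_{\vec a_F}$ is false at $\vec b_F^{\Amf}$. (If
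$F=\emptyset$, then $P'=\emptyset$, and the empty disjunction is false.) By
Theorem~\ref{thm:fc}, applied to $\Phi(\vec b)\wedge\neg q(\vec b_F)$, we may
assume that $\Amf$ is finite.

Apply Lemma~\ref{lem:all} to $\Amf$, $\vec b_F^{\Amf}$, and $q$, with $\ell$
the number of atoms in $\Dmc$. We obtain a finite model $\Cmf$ of $\Kmc$ in
which $\vec b$ has type $\Phi$ and $q(\vec b_F)$ is false. Let $W$ be the set
of elements of $\Cmf$ within distance $\ell$ of $\vec b_F^{\Cmf}$. They all
have incomplete type by Lemma~\ref{lem:defect}(4), so no two of them satisfy
the same local formulas.

We claim that $\Cmf$ witnesses Point~3. Suppose that
$\Bmf,\vec a^{\Bmf}\sim\Cmf,\vec b^{\Cmf}$ for a model $\Bmf$ of $\Kmc$ and
some $\vec a\in P$. Then $\vec a^{\Bmf}$ has type $\Phi$, so $\vec a\in P'$.
Every atom $R(c_1,\dots,c_s)$ of $\Dmc_{\vec a_F}$ is the last in a sequence of
at most $\ell$ atoms that starts at an entry of $\vec a_F$ and in which
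consecutive atoms overlap. Follow this sequence in $\Bmf$ and apply the forth
property at each step. This yields an atom $R(w_1,\dots,w_s)$ of $\Cmf$ such
that each $w_i$ lies in $W$ and satisfies the same local formulas as
$c_i^{\Bmf}$.

Hence we can send each constant $c$ of $\Dmc_{\vec a_F}$ to the \emph{unique}
element of $W$ that satisfies the same local formulas as $c^{\Bmf}$. By what we
have just seen, this map is a homomorphism. It sends $\vec a_F$ to
$\vec b_F^{\Cmf}$. So $q(\vec b_F)$ is true in $\Cmf$, a contradiction.\qed

\medskip
The homomorphism test for separability with helper symbols
\cite[Theorems~17 and~33]{JLPW} is a special case.

\begin{corollary}\label{cor:proj}
For a labeled $\Lmc$-KB $(\Kmc,P,\{\vec b\})$, the following are equivalent:
\begin{enumerate}
\item it is separated by a first-order formula, possibly with helper symbols;
\item it is separated by a UCQ;
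\item it is separated by a local formula with at most one helper symbol, which
is unary;
\item $\Kmc$ has a model $\Amf$ with
$\Dmc_{\vec a},\vec a\not\rightarrow\Amf,\vec b^{\Amf}$ for all $\vec a\in P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Points~2 and~3 each imply Point~1. By reinterpretation, any model in which a
separator fails at $\vec b$ satisfies Point~4. Given Point~4, the UCQ
$\bigvee_{\vec a\in P}q_{\vec a}$ separates, which is Point~2.

To obtain Point~3, add the tautology $X\sqsubseteq X$ to $\Omc$, with $X$
fresh. Now no connected type is complete. Indeed, such a type is realized in an
admissible structure by an element $c$ with a neighbour (for \ALCI, add a twin
if necessary). Without changing the type of $c$, we can let all other elements
agree with $c$ on $X$, or let them all disagree. One of $\Diamond^1X$ and
$\Diamond^1\neg X$ distinguishes the two outcomes. Thus $I=\emptyset$, and
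Point~4 becomes Point~5 of Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The complexity upper bounds for non-projective separability in~\cite{JLPW}
combine Theorem~\ref{thm:main} with query evaluation and a test for
completeness of types. Lemma~\ref{lem:defect} supplies such a test. Join two
types if they are realized by neighbours in some admissible structure. By
Points~3 and~4 of the lemma, a type is incomplete iff it reaches the type of a
defect in this finite graph. We have not revisited the analysis of running
times or the lower bounds, nor the results of~\cite{JLPW} on the two-variable
fragment and on strong separability.

The proof uses two features of the logics: models can be glued along equal
types, and bounded distance is definable. The first fails in the presence of
counting, and the second in the absence of inverse roles. It would be
interesting to know what replaces Lemma~\ref{lem:name} in these settings.

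\end{document}
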